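\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rotated}{\textsf{rotate}}
\newcommand{\implicit}{\textsf{implicit}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dist}{\mathrm{dist}}

\title{Simpler In-place Depth-first Search\\ in the Rotate and Implicit Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

When the input is read-only, no way is known to search a directed graph with $O(\lg n)$ bits of workspace. Chakraborty, Mukherjee, Raman and Satti showed that this much space suffices, in polynomial time, once the adjacency lists may be rotated or permuted. Their logarithmic-space depth-first search (DFS) by rotations recognizes a finished vertex by locating it in the search tree, with different tests for undirected and directed graphs.

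We give a simpler proof, in which a finished vertex is recognized by comparing two numbers. The head of a list serves as a stack link while its vertex is on the stack, and as a one-bit flag at all other times. The resulting algorithm works for both kinds of graph and in both models. Together with one linear-time algorithm that uses $n+O(\lg n)$ bits, it yields every part of their main DFS theorem with the same or better bounds. The proofs rely on no outside results.

\section{Introduction}
The textbook DFS keeps a stack and a color for every vertex. An in-place algorithm has room for neither, and has to record both in the arrangement of its input. Chakraborty, Mukherjee, Raman and Satti~\cite{CMRS} proposed two models in which this can be done without ever altering the graph, the \rotated\ model and the \implicit\ model.

Their main theorem on DFS~\cite[Theorem~1]{CMRS} gives three time--space bounds in the \rotated\ model. Their abstract highlights the companion result for the \implicit\ model: with $O(\lg n)$ bits, DFS and breadth-first search (BFS) take $O(n^3\lg n)$ time, and lexicographic DFS takes polynomial time. We prove both statements from scratch. The finer bounds of their other theorems are not our subject.

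\subsection{Previous work on in-place graph search}
The proof of \cite[Theorem~1]{CMRS} consists of six algorithms, supported by five lemmas and by the succinct arrays of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT}. Most of the effort goes into the case of $O(\lg n)$ bits. There a finished vertex keeps its parent at the front of its list. An undiscovered vertex also has something at the front of its list, so true chains of parents must be told from accidental ones. This is done by a case analysis of back, forward and cross edges, and by comparing positions in the list of an ancestor. The \implicit\ model is then reached through a simulation theorem, which for arrays uses in-place radix sorting.

Kammer and Sajenko~\cite{KS}, and Chakraborty, Sadakane and Satti~\cite{CSS}, later obtained in-place DFS and BFS in linear time. Their algorithms overwrite or compress the words of the input. Neither operation is available in the two models studied here.

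\subsection{In-place models for graph algorithms}
The input is a simple graph $G$ on the vertices $1,\dots,n$, where $n\ge2$, with $m$ edges and a source $s$. As in~\cite{CMRS}, each vertex $v$ of a directed graph has a list $\Out(v)$ of out-neighbors and a list $\In(v)$ of in-neighbors. In an undirected graph these two names denote one and the same list.
\begin{itemize}
\item {\bf Rotate model.} The lists are circular. The only permitted change is to advance the head of a list by one entry, at unit cost. The entry at the head is the \emph{front}, and the entry before it is the \emph{end}.
\item {\bf Implicit model.} The lists are singly linked lists or arrays. The only permitted change is to swap two entries of the same list, at unit cost.
\end{itemize}
In both models a list can be read with a \emph{cursor}, a pointer held in the workspace. We work on a word RAM with write-only output, and count only the bits of the workspace.

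In both models we can also \emph{bring an entry to the front} in time linear in the length of the list. In the \rotated\ model we rotate. In the \implicit\ model, for the $i$-th entry, we swap position $1$ with positions $2,3,\dots,i$ in turn. This keeps the other entries in their relative order.

\subsection{Definitions and notations}
During a DFS, a vertex is \emph{white} until it is discovered, \emph{gray} until it is finished, and \emph{black} afterwards. Gray and black vertices are \emph{visited}. The search moves from the current vertex $x$ to a white out-neighbor if there is one. Otherwise it finishes $x$ and backtracks to the parent of $x$. Vertices are output on discovery. A \emph{general-DFS} may choose any white out-neighbor, while \emph{lex-DFS} chooses the first one in the input order of $\Out(x)$. Two facts are immediate.
\begin{itemize}
\item[(F1)] The gray vertices form the tree path from the root to the current vertex.
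\item[(F2)] A black vertex has no white out-neighbor.
\end{itemize}
A BFS order, as produced in~\cite{CMRS}, lists the vertices by nondecreasing distance from $s$. We write $\ell$ for the depth of the search tree, $\Delta$ for the largest out-degree, and $\lg$ for $\log_2$.

\subsection{Our Results}
\paragraph{Rotate Model:} Section~\ref{sec:rotate} proves the following.

\begin{theorem}\label{thm:rotate}
In the \rotated\ model:
\begin{enumerate}
\item[$(a)$] Lex-DFS of a directed or undirected graph takes $O(m+n)$ time with $n+O(\lg n)$ bits.
\item[$(b)$] Suppose that $s$ reaches every vertex. With $O(\lg n)$ bits, lex-DFS of a directed graph takes $O(m\ell+n\Delta)$ time, and general-DFS of an undirected graph takes $O(m\ell)$ time.
\end{enumerate}
\end{theorem}

In part (b) we have $\ell,\Delta\le n-1\le m$, so $m\ell+n\Delta=O(mn)$. Hence Theorem~\ref{thm:rotate} contains all of \cite[Theorem~1]{CMRS}, whose claims are listed below. Their part (c) makes the same reachability assumption as our part (b).

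\begin{center}
\begin{tabular}{lllll}
\hline
Part in~\cite{CMRS} & Order & Time & Bits & Follows from\\
\hline
(a) & lex & $O(m+n)$ & $n\lg3+O(\lg^2n)$ & Theorem~\ref{thm:rotate}(a)\\
(b) & general & $O(m+n)$ & $n+O(\lg n)$ & Theorem~\ref{thm:rotate}(a)\\
(c), undirected & general & $O(m^2/n+m\ell)$ & $O(\lg n)$ & Theorem~\ref{thm:rotate}(b)\\
(c), directed & general & $O(m(n+\ell^2))$ & $O(\lg n)$ & Theorem~\ref{thm:rotate}(b)\\
\hline
\end{tabular}
\end{center}

The derivation of the third row in~\cite[Section~2.5]{CMRS} uses $\sum_v\deg(v)^2=O(m^2/n)$, which fails for a star. Our argument establishes that row as stated.

\paragraph{Implicit Model:} The algorithm behind Theorem~\ref{thm:rotate}(b) runs in this model as it stands. In Section~\ref{sec:implicit} we change its first line to make it lexicographic on undirected graphs too.

\begin{theorem}\label{thm:implicit}
Suppose that $s$ reaches every vertex of a directed or undirected graph, given by lists or by arrays. In the \implicit\ model, lex-DFS takes $O(m\ell+n\Delta)$ time with $O(\lg n)$ bits.
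\end{theorem}

\paragraph{Breadth-first search:} The BFS of~\cite[Section~3.2]{CMRS} is already short. For completeness, Section~\ref{sec:bfs} proves its bound in both models at once.

\begin{theorem}[\cite{CMRS}]\label{thm:bfs}
Suppose that $s$ reaches every vertex of a directed or undirected graph. In either model, BFS takes $O(m\ell+n\ell^2)$ time with $O(\lg n)$ bits.
\end{theorem}

Both of these running times are $O(n^3)$, which gives the result highlighted in the abstract of~\cite{CMRS}.

\subsection{Techniques}
The head of a list can name a neighbor, or it can hold one bit, namely whether the first entry exceeds the second. In general it cannot do both at once. Our simplification is that it never has to. A vertex needs a link only while it is gray, and gray vertices can be recognized by walking along the links. The bit therefore has only to separate white from black. A list of length one cannot hold a bit, but a vertex with one incoming edge is never met a second time.

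The ingredients are known. Storing a bit in the order of two keys is a standard device of implicit data structures~\cite{Munro}. Threading the stack through the input goes back to Schorr and Waite~\cite{SW}, and Asano et al.~\cite{Asano} retrace the gray path to save space. In their more permissive model, Kammer and Sajenko~\cite{KS} let one cell hold first a return pointer and later a mark. From~\cite{CMRS} we take the placing of a parent or child at the front, the walk that detects gray vertices, and the observation that vertices of degree one need no mark. That paper also marks vertices by the position of their smallest neighbor, in its spanning tree algorithm. The forward scan and the directed case in Section~\ref{sec:linear} are theirs as well. Our Lemma~\ref{lem:parent} merges their two undirected linear-time algorithms and removes the need for~\cite{DPT}.

\section{DFS algorithms in the \rotated\ model}\label{sec:rotate}
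The proofs of the two parts of Theorem~\ref{thm:rotate} are independent of each other.

\subsection{Proof of Theorem~\ref{thm:rotate}(a)}\label{sec:linear}
We store a visited bit for each vertex, and keep the root and the current vertex $x$ in variables. A \emph{scan at $x$} reads $\Out(x)$ from the front until it finds a white vertex $y$ or passes the end. If it finds $y$, we rotate $y$ to the front, mark and output $y$, and scan at $y$. Otherwise $x$ is finished, and we scan at its parent. When the root is finished, a counter running through $1,\dots,n$ supplies the next white root.

The head of $\Out(x)$ starts in its input position, and the scans move it only past visited entries. Thus the search is lex-DFS. The successful scans at $x$ together make at most one turn of the list, and the last scan makes one more. So all scans take $O(m+n)$ time, and it remains to find parents.

\paragraph{Directed graphs.} On discovering $y$ from $x$, bring $x$ to the front of $\In(y)$. It is still there when $y$ is finished.

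\paragraph{Undirected graphs.} Say that a vertex \emph{points to} the front of its list. If the very first scan at a non-root vertex fails, that vertex is a leaf and we have just come from its parent. We make the leaf point to this parent and return. Every vertex that has children points to its latest child.

Now let $x$ be any other non-root vertex whose scan has just failed. A \emph{candidate} is a visited neighbor that points to $x$. By the previous paragraph, the candidates are the parent of $x$ and the leaf children of $x$. A \emph{witness} for a candidate $u$ is a neighbor of $u$, other than $x$, that is white or points to $u$.

\begin{lemma}\label{lem:parent}
A candidate $u$ is the parent of $x$ if and only if it is the root or has a witness.
\end{lemma}
\begin{proof}
If $u$ is the parent of $x$ and is not the root, then its own parent is a witness. Suppose instead that $u$ is a leaf child of $x$. When $u$ was discovered it had no white neighbor, being a leaf, and no black neighbor, by (F2). So by (F1) its neighbors other than $x$ are proper ancestors of $x$. These are gray and point to gray vertices, whereas $u$ is black. Hence $u$ has no witness.
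\end{proof}

We go through the list of $x$ and test the candidates until the parent is found. Each test reads the candidate's list from the front and stops at the first witness. A leaf $u$ is tested at most once, when its parent is finished, at cost $O(\deg u)$. The test of the parent stops no later than the first white entry, so it costs no more than the scan at the parent that follows it. The total time is $O(m+n)$, and the space is $n+O(\lg n)$ bits. \qed

\subsection{Proof of Theorem~\ref{thm:rotate}(b) for directed graphs}\label{sec:core}
Let $p(v)$ be the front of $\In(v)$. Call $v$ \emph{flagged} if $\In(v)$ has at least two entries and the first is larger than the second. To \emph{flag} $v$, bring the largest entry of $\In(v)$ to the front. To \emph{unflag} $v$, bring the smallest. Both operations do nothing to a list with fewer than two entries.

\begin{algorithm}[ht]
\caption{DFS with $O(\lg n)$ bits}\label{alg:dfs}
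\begin{algorithmic}[1]
\State unflag every vertex \label{ln:init}
\State output $s$; $x\gets s$; put the cursor at the front of $\Out(s)$
\Loop
  \If{the cursor has not passed the end of $\Out(x)$}
    \State $y\gets$ the entry under the cursor; advance the cursor
    \If{$y$ is not flagged and is not among $x,p(x),p(p(x)),\dots,s$} \label{ln:test}
      \State output $y$; bring $x$ to the front of $\In(y)$ \label{ln:push}
      \State $x\gets y$; put the cursor at the front of $\Out(x)$
    \EndIf
  \ElsIf{$x=s$}
    \State halt
  \Else
    \State $y\gets x$; $x\gets p(y)$; flag $y$ \label{ln:pop}
    \State find $y$ in $\Out(x)$ and put the cursor just after it \label{ln:resume}
  \EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dfs}
Suppose that $s$ reaches every vertex of a directed or undirected graph. In either model, Algorithm~\ref{alg:dfs} performs a DFS that examines each list $\Out(x)$ in the order it has just after the discovery of $x$. It takes $O(m\ell+n\Delta)$ time with $O(\lg n)$ bits.
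\end{lemma}
\begin{proof}
We show by induction on the iterations that the algorithm follows such a DFS and maintains these invariants.
\begin{enumerate}
\item No white vertex is flagged.
\item For every gray vertex $v\ne s$, the parent of $v$ is $p(v)$.
\item Every black vertex with at least two in-neighbors is flagged.
\end{enumerate}
Lines~\ref{ln:init}, \ref{ln:push} and~\ref{ln:pop} establish the respective invariant when a vertex receives its color, and its lists are not touched again while it keeps that color. In particular, line~\ref{ln:pop} returns to the parent, and line~\ref{ln:resume} resumes the parent's list where it was left. So no entry is examined twice.

It remains to check that line~\ref{ln:test} accepts $y$ exactly when $y$ is white. By Invariant~2 and (F1), the walk $x,p(x),\dots,s$ lists the gray vertices. So a gray $y$ is rejected, and by Invariant~1 a white $y$ is accepted. A black $y$ was discovered through an edge $(x',y)$ examined earlier. As no entry is examined twice, $x'\ne x$. Thus $y$ has two in-neighbors, and by Invariant~3 it is rejected.

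Each list is rearranged at most three times, at a total cost of $O(m+n)$. Line~\ref{ln:test} costs $O(\ell)$ per edge, and line~\ref{ln:resume} costs $O(\Delta)$ per vertex. The workspace holds a constant number of vertices and cursors.
\end{proof}

In a directed graph the out-lists are never modified, so this DFS is lex-DFS. \qed

\subsection{Proof of Theorem~\ref{thm:rotate}(b) for undirected graphs}
Lemma~\ref{lem:dfs} already gives a general-DFS, and we need only remove the term $n\Delta$ caused by line~\ref{ln:resume}. To do so we link the gray path downwards: just before moving from $x$ to a child $y$, we rotate $y$ to the front of the list of $x$. Algorithm~\ref{alg:dfs} used the lists of gray vertices for three purposes, which are now served as follows.
\begin{itemize}
\item \emph{Listing the gray path.} Start at $s$ and follow fronts until $x$ is reached. This takes $O(\ell)$ time and also reveals the parent of $x$.
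\item \emph{Resuming a list.} When we backtrack from $y$ to $x$, the entry $y$ is at the front. So line~\ref{ln:resume} takes constant time.
\item \emph{Detecting the end.} The cursor started the list of $x$ at the parent of $x$, or, if $x=s$, at an entry that we keep in a variable. The list is exhausted when the cursor comes round to that entry again.
\end{itemize}
Rotations preserve cyclic order, and white and black vertices are treated as before. So the same entries are examined in the same order, with the same outcomes. The head of a gray vertex only follows the cursor, so the added rotations make at most one turn per list. The total time is $O(m\ell)$. \qed

\section{DFS algorithms in the \implicit\ model---proof of Theorem~\ref{thm:implicit}}\label{sec:implicit}
For directed graphs the theorem is Lemma~\ref{lem:dfs}, since the out-lists are never modified. For undirected graphs, line~\ref{ln:init} would disturb the input order. We delete that line and unflag vertices later, moving only entries that lex-DFS would skip anyway.

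Just after a vertex $x$ is discovered and made current, including $x=s$, we do the following for each neighbor $y$ that is flagged and not gray:
\begin{quote}
bring $x$ to the front of the list of $y$, and if $y$ is still flagged, swap the first two entries.
\end{quote}
Such a $y$ is white by (F2), because $x$ was white until now. The operation leaves $y$ unflagged and keeps all entries other than $x$ in their relative order. Invariant~1 now holds for every white vertex that has a visited neighbor. These are the only white vertices that line~\ref{ln:test} tests, so the proof of Lemma~\ref{lem:dfs} still applies.

When the cursor starts on the list of a vertex, the only entries that have been displaced, here or in line~\ref{ln:push}, are visited vertices. The white entries are still in input order, so the search is lex-DFS. The new step costs one walk along the gray path per list entry, and it rearranges each list at most once. This adds $O(m\ell)$ time. \qed

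\section{BFS in both models---proof of Theorem~\ref{thm:bfs}}\label{sec:bfs}
Let $h(v)$ be the number of steps that the walk $v,p(v),p(p(v)),\dots$ takes to reach $s$, or $\infty$ if it never does. Let $\dist(v)$ be the distance from $s$ to $v$. The walk follows edges backwards, so $h(v)\ge\dist(v)$ at all times. For $k=0,1,\dots$ we run the following round, and stop after a round with no output:
\begin{quote}
for each vertex $u$ with $h(u)=k$, output $u$, and for each $v\in\Out(u)$ with $h(v)>k+1$, bring $u$ to the front of $\In(v)$.
\end{quote}
Once $h(v)\le k+1$ holds in round $k$, no list on the walk from $v$ to $s$ is changed again. So $h(v)$ stays fixed, and each list is rearranged at most once.

Suppose that at the start of round $k$ we have $h(v)=\dist(v)$ whenever $\dist(v)\le k$, as is true for $k=0$. Since $h\ge\dist$, the round outputs exactly the vertices at distance $k$. It leaves all their out-neighbors with $h\le k+1$, which gives the hypothesis for $k+1$.

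Each test of $h$ needs at most $k+1$ steps of the walk. There are $O(n\ell)$ tests of vertices $u$ and $O(m)$ tests of neighbors $v$. The time is therefore $O(n\ell^2+m\ell)$, and the space is $O(\lg n)$ bits. \qed

\section{Consequences}
Section~2.6 of~\cite{CMRS} leaves open whether $O(\lg n)$ bits suffice in the \rotated\ model when a directed graph needs several DFS trees. The obstacle there is that a chain of parents may end at a forgotten root. Flags do not have this problem.

\begin{corollary}
In either model, lex-DFS of an arbitrary directed graph, with roots tried in the order $1,\dots,n$, takes $O(mn+n^2)$ time with $O(\lg n)$ bits.
\end{corollary}
\begin{proof}
Execute line~\ref{ln:init} once. For each $r$ that is white at its turn, run the rest of Algorithm~\ref{alg:dfs} from $r$, and let line~\ref{ln:test} also reject every $y<r$. All such $y$ are black. A black $y>r$ was not a root, so the proof of Lemma~\ref{lem:dfs} applies to it.

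It remains to decide whether $r$ is white at its turn. The visited vertices are then those reachable from $\{1,\dots,r-1\}$. Start at $v=r$. While $v\ge r$ and $v$ has exactly one in-neighbor, replace $v$ by that in-neighbor, which has the same color. If this stops, then $v$ is visited exactly when $v<r$ or $v$ is flagged. If it runs for $n$ steps, then $v$ lies on a cycle of vertices $\ge r$ that no other edge enters, so $v$ is white. These tests take $O(n^2)$ time in all.
\end{proof}

\section{Concluding remarks}
In-place DFS does not need to remember the finished part of its tree. One bit per finished vertex is enough, and the head of a list is free to hold that bit as soon as the vertex leaves the stack. The running time is then spent on walking the gray path and on finding the place at which to resume a list. We do not know whether linear time is possible with $O(\lg n)$ bits in the \rotated\ model.

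\end{document}
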